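\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\one}{\mathbf{1}}

\title{Additive Bases: the Cost of Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least integer such that every set of natural numbers with a $k$-basis of size $n$ in $\Z$ has a $k$-basis of size at most $f_k(n)$ in $\N$. In response to a question of Ruzsa, Bukh, van Hintum and Keevash proved $f_2(n)=\Theta(n\log n)$ and $f_k(n)=O(n^3k\log k)$. We determine the asymptotics for $k=2$, namely $f_2(n)=(\frac12+o(1))\,n\log_2 n$. For general $k$ we lower the exponent $3$ to $2-1/k$. We also show that higher orders behave differently from order two: $f_k(n)\ge n\exp(c_k(\log n)^{1/3})$ for every $k\ge3$ and large $n$. Finally, we answer their question on multiplicative bases, where the corresponding function turns out to be $(\frac12+o(1))\,n^2/\log_2 n$.
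\end{abstract}

\section{Introduction}

A set $B$ is a \emph{$k$-basis} for $A$ if $A$ is contained in $kB=\{b_1+\dots+b_k: b_i\in B\}$. The search for small bases of finite sets goes back to Erd\H{o}s and Newman \cite{EN}. The answer depends on where the basis may lie, so let $\ell^{(k)}_D(A)$ denote the least size of a $k$-basis for $A$ contained in $D$. Ruzsa asked how much this quantity can grow when $D$ shrinks from $\Q$ to $\Z$, or from $\Z$ to $\N=\{0,1,2,\dots\}$.

Both questions were studied by Bukh, van Hintum and Keevash \cite{BHK}. They showed that the first change costs a factor of at most $2$, which is asymptotically best possible. Xu \cite{Xu} has since proved their conjecture on its exact sharpness for $k=2$. Our subject is the second change, which is measured by
\[
 f_k(n)=\max\{\ell^{(k)}_{\N}(A): A\subset\N,\ \ell^{(k)}_{\Z}(A)\le n\}.
\]
Throughout, $\log$ is the logarithm to base $2$, and $[m]=\{1,\dots,m\}$.

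\paragraph{Bases of order two.}
Theorems 3 and 4 of \cite{BHK} give $\frac1{50}n\log n-O(n)\le f_2(n)\le 2n\log n+3n$. We improve both constants to $\frac12$, and so answer Ruzsa's second question asymptotically.

\begin{theorem}\label{thm:upper2}
For all $n\ge1$ we have $f_2(n)\le \frac12 n\log n+3n$.
\end{theorem}

\begin{theorem}\label{thm:lower2}
We have $f_2(n)\ge \frac12 n\log n-O(n\log\log n)$.
\end{theorem}

\paragraph{Bases of higher order.}
For general $k$, the bounds in \cite{BHK} are $f_k(n)=O(n^3k\log k)$ (Theorem 5 there) and $f_k(n)=O(n^{\lceil k/2\rceil}\log n)$. Conjecture 14 of that paper is that $f_k(n)\le n^{1+o(1)}$ for each fixed $k$. We give a bound that is subquadratic for every fixed $k$.

\begin{theorem}\label{thm:upperk}
There is an absolute constant $C$ such that for all $k\ge2$ and $n\ge1$,
\[
 f_k(n)\le C\log k\cdot\min\{n^2,\ k\,n^{2-1/k}\}.
\]
\end{theorem}

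We do not settle the conjecture. However, we show that its factor $n^{o(1)}$ cannot be any power of $\log n$, even for $k=3$.

\begin{theorem}\label{thm:lowerk}
For each $k\ge3$ and all sufficiently large $n$,
\[
 f_k(n)\ge n\cdot 2^{\frac16\left(\frac{\log n}{k}\right)^{1/3}}.
\]
\end{theorem}

\paragraph{Multiplicative bases.}
Let $g(n)$ be the least integer such that for every $B\subset\R_{>0}$ of size $n$ there is $C\subset\N$ with $|C|\le g(n)$ and $\N\cap BB\subseteq CC$. Question 15 of \cite{BHK} asks whether $g(n)\ge n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$. The answer is yes, for every $\varepsilon<1$.

\begin{theorem}\label{thm:mult}
We have $g(n)=(\frac12+o(1))\,n^2/\log n$.
\end{theorem}

\paragraph{Ideas and techniques.}
The natural way to rewrite $b_1+\dots+b_k$ with non-negative terms is to add shifts of total zero to the $b_i$, so that each new summand belongs to one old summand. The difficulty in the lower bounds is that an arbitrary basis need not arise in this way. We replace each element of $B$ by many nearby, linearly independent reals. This gives a vector model, in the spirit of the one used in \cite{BHK} for $\Q$ versus $\Z$. A version of the heavy--light decomposition of Sleator and Tarjan \cite{ST} then attaches to each element of any basis a short list of elements of $B$ to which it can belong.

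For $k=2$ this leads to the problem of covering a triangular matrix by rectangles. That problem was solved by Krichevskii, and we use the idea of Chistikov, Iv\'an, Lubiw and Shallit \cite{CILS} of considering only the diagonals indexed by powers of two. For $k\ge3$ our example is modelled on the composition of Reed--Muller and Hadamard codes in probabilistically checkable proofs \cite{ALMSS}. One summand is a value of a polynomial, and two further summands cancel all but its leading term along a line. The direction of the line determines the scale of the sum.

For Theorem~\ref{thm:upperk} we cover a single scale by taking residues, as in \cite[Lemma 12]{BHK}. We group the scales into blocks, each of which can be covered about as cheaply as one scale. To bound the number of blocks, we show that a small random subset of $B$ already produces a sum in most of them. This step is inspired by the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes.

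\paragraph{Organisation of the paper.}
Section~\ref{sec:vector} contains two lemmas for the lower bounds. Sections~\ref{sec:two} and~\ref{sec:k} treat order two and higher orders, each beginning with the upper bound. Multiplicative bases are the topic of Section~\ref{sec:mult}, and the last section describes what remains open.

\section{The vector model}\label{sec:vector}

We first check that examples may be built from real numbers.

\begin{lemma}\label{lem:reals}
Let $(x_v)_{v\in V}$ be reals, where $|V|\le n$. Let $E$ be a family of $k$-subsets of $V$ such that $x(e)=\sum_{v\in e}x_v$ is positive for all $e\in E$. Then there is $X\subset\R_{\ge0}$ with $|X|\le f_k(n)$ and $x(e)\in kX$ for all $e\in E$.
\end{lemma}

\begin{proof}
For rational $x_v$, clear denominators. In general, take a sequence of rational approximations for which the sums remain positive. List each of the resulting bases as a vector of length $f_k(n)$, with zeros in the unused places. These vectors are bounded. Along a subsequence they converge, and each $e$ is always represented using the same positions. The limit is the required basis.
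\end{proof}

In our applications the $x_v$ are linearly independent over $\Q$. We then fix a $\Q$-linear map $\tau\colon\R\to\Q^V$ taking each $x_v$ to the standard basis vector $\one_v$. Thus $\tau(x(e))$ is the indicator vector $\one_e$. We have no control over the vectors $\tau(z)$ for $z\in X$, but the next lemma singles out a few coordinates for each of them. We use it with $\eta=1/2$ until Section~\ref{sec:mult}.

\begin{lemma}\label{lem:mark}
Let $U$ be a finite linearly ordered set, let $Y\subset\Q^U$ be finite, and let $0<\eta\le1/2$. There are sets $T(y)\subseteq U$ for $y\in Y$, each of size at most $\eta^{-1}\log|Y|$, with the following properties.
\begin{enumerate}
\item[(a)] If $y,y'\in Y$ first differ at $v$, then $v\in T(y)\cup T(y')$.
\item[(b)] If $y_1,\dots,y_t\in Y$ first differ from $y_0\in Y$ at distinct coordinates $v_1,\dots,v_t$, where $t\ge1$ and $\eta^t|Y|\le1$, then $v_i\in T(y_i)$ for some $i\in[t]$.
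\end{enumerate}
\end{lemma}

\begin{proof}
Read the coordinates of $y$ in order. At each moment, the \emph{class} of $y$ consists of the members of $Y$ that have agreed with $y$ so far. Put $v$ in $T(y)$ if reading $v$ removes at least a proportion $\eta$ of the class. The class is never empty, so $(1-\eta)^{|T(y)|}|Y|\ge1$, which gives the size bound.

Suppose that $y,y'$ first differ at $v$ and that $v\notin T(y)$. Then reading $v$ shrinks the class of $y'$ to less than a proportion $\eta$ of its size. As $\eta\le1-\eta$, this proves (a). If (b) failed, the final class of $y_0$ would have size less than $\eta^t|Y|\le1$, which is impossible.
\end{proof}

\section{\texorpdfstring{$\N$ versus $\Z$: $2$-bases}{N versus Z: 2-bases}}\label{sec:two}

The upper bound refines the dyadic construction of \cite{BHK}. We keep only the differences that are needed, and shift the dyadic intervals at random.

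\begin{proof}[Proof of Theorem~\ref{thm:upper2}]
Let $B\subset\Z$ have size $n$. Order $B$ by absolute value, putting the negative element first in a tie. Let $h=\lceil\log n\rceil$, and choose $\sigma$ uniformly from $\{0,\dots,2^h-1\}$. Give the elements of $B$, in order, the positions $\sigma,\dots,\sigma+n-1$, and write $y_r$ for the absolute value of the element in position $r$.

Let $X\subset\N$ consist of $B\cap\N$ and the following numbers, for each position $r$ and each $0\le j\le h$. We omit a number if the index $s$ is not a position.
\begin{itemize}
\item If the element at $r$ is non-negative and the $j$th binary digit of $r$ is $1$, take $y_r-y_s$, where $s=2^j\lfloor r/2^j\rfloor$.
\item If the element at $r$ is negative and this digit is $0$, take $y_s-y_r$, where $s=2^j(\lfloor r/2^j\rfloor+1)$.
\end{itemize}
For $j<h$ the digit is uniformly distributed. Hence for some $\sigma$ we have $|X|\le 2n+nh/2\le\frac12n\log n+3n$.

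Consider a sum $b+b'\ge0$ with $b,b'\in B$. It lies in $X+X$ if $b,b'\ge0$, so suppose $b'<0$. The positions $r$ of $b$ and $t$ of $b'$ then satisfy $t<r<2^{h+1}$. If $j$ is the highest digit at which they differ, both rules give the same $s\in(t,r]$. Thus $b+b'=(y_r-y_s)+(y_s-y_t)\in X+X$.
\end{proof}

For the lower bound we show that any basis must split almost all differences at intermediate points, as this construction does.

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
Let $n$ be large, and put $\lambda=\lceil16\log n\rceil$, $M=\lambda^8$ and $m=\lfloor n/(2M)\rfloor$. Take disjoint sets $P_1,\dots,P_m,Q_1,\dots,Q_m$ of size $M$. Write $P=\bigcup P_i$, $Q=\bigcup Q_j$ and $V=P\cup Q$. Choose linearly independent reals $x_v$ with
\[
 x_p\in(i,i+\tfrac12)\quad(p\in P_i),\qquad -x_q\in(j+\tfrac12,j+1)\quad(q\in Q_j).
\]
Then $x_p+x_q$ is positive if $i>j$, and negative otherwise. Let $E$ be the graph joining $P_i$ completely to $Q_j$ whenever $i-j\in\{1,2,4,\dots\}$. Its degrees are at most $\lambda M$, and
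\begin{equation}\label{eq:edges}
 |E|=M^2\sum_{t\ge0:\,2^t<m}(m-2^t)\ge M^2m(\log m-2).
\end{equation}

Let $X$ be given by Lemma~\ref{lem:reals}, so that $|X|\le f_2(n)\le\lambda n$. Apply Lemma~\ref{lem:mark} to the projections of $\tau(X\cup-X)$ on $\Q^P$ and on $\Q^Q$. For $z\in X$, let $T(z)$ be the union of the four sets assigned to $z$ and $-z$. Then $|T(z)|\le\lambda$. If $z+z'=x_p+x_q$, then $\tau(z)$ and $\tau(-z')$ differ exactly at $p$ and $q$, so
\begin{equation}\label{eq:marked}
 p,q\in T(z)\cup T(z').
\end{equation}

\paragraph{1. Most edges are split at a few midpoints.}
Call $v\in V$ \emph{popular} if it lies in $T(z)$ for more than $\lambda^3$ elements $z$. There are at most $n/\lambda$ popular vertices, and we discard the at most $Mn$ edges meeting them. We also discard the edges with both ends in a single $T(z)$. There are at most $\lambda^2|X|\le Mn$ of these.

A \emph{flag} is a pair $(z,v)$ with $z\in X$ and $v\in T(z)$ not popular. Its \emph{midpoint} is $x_v-z$ if $v\in P$, and $z-x_v$ if $v\in Q$. Let $V(w)$ be the set of vertices in flags with midpoint $w$. A flag is determined by its vertex and its midpoint, so $\sum_w|V(w)|$ is the number of flags, which is at most $\lambda^2n$.

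By \eqref{eq:marked}, each remaining edge $pq$ has a representation $x_p+x_q=z+z'$ in which $(z,p)$ and $(z',q)$ are flags. These two flags have the same midpoint $w$, so the edge lies inside $V(w)$. Let $W=\{w:|V(w)|\ge\lambda^6\}$, and note that $|W|\le n/\lambda^4$. The sets $V(w)$ with $w\notin W$ contain at most $\lambda^6\cdot\lambda^2n=Mn$ edges in total. Hence at least $|E|-3Mn$ edges lie inside the sets $V(w)$ with $w\in W$.

\paragraph{2. Each $V(w)$ contains at most $M|V(w)|$ edges.}
If $p\in P_i$ and $q\in Q_j$ lie in $V(w)$, then $x_p-w$ and $x_q+w$ are in $X$. Both are therefore non-negative, which forces $i>j$. So there is a real $c$ such that $i>c$ for every $P_i$ meeting $V(w)$, and $j<c$ for every $Q_j$ meeting $V(w)$.

Charge an edge $pq$ inside $V(w)$ to $p$ if $i-c\ge c-j$, and to $q$ otherwise. In the first case $i-j$ lies in $(i-c,2(i-c)]$, an interval that contains at most one power of two. Thus $j$ is determined by $i$, and $p$ is charged at most $M$ times. The same argument applies to $q$. Together with Step 1, this gives
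\begin{equation}\label{eq:flags}
 \sum_{w\in W}|V(w)|\ge |E|/M-3n.
\end{equation}

\paragraph{3. Few elements are used twice.}
The left side of \eqref{eq:flags} counts the flags with midpoint in $W$. Call $z$ \emph{shared} if it lies in two such flags $(z,v)$ and $(z,v')$. Choose one such pair $vv'$ for each shared $z$. These pairs form a multigraph on $V$ with degrees at most $\lambda^3$.

For each pair, $x_v-x_{v'}=\pm w\pm w'$ with $w,w'\in W$. The differences coming from a matching are linearly independent over $\Q$, so every matching has at most $|W|$ edges. A maximal matching meets all edges, so at most $2\lambda^3|W|\le2n/\lambda$ elements are shared. They lie in at most $2n$ flags, and hence $\sum_{w\in W}|V(w)|\le|X|+2n$. Now \eqref{eq:edges} and \eqref{eq:flags} give
\[
 f_2(n)\ge|X|\ge Mm(\log m-2)-5n=\tfrac12n\log n-O(n\log\log n).\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\N$ versus $\Z$}{N versus Z}: higher order bases}\label{sec:k}

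\paragraph{Covering by scales.}
For the upper bound, fix $B\subset\Z$ of size $n$. For an integer $L\ge1$, let $\rho_L(b)\in\{0,\dots,L-1\}$ be the residue of $b$ modulo $L$. For a multiset $e$ of $k$ elements of $B$, let $s(e)$ be its sum and let $q_L(e)=\sum_{b\in e}\lfloor b/L\rfloor$. Then
\begin{equation}\label{eq:residues}
 s(e)=Lq_L(e)+\sum_{b\in e}\rho_L(b).
\end{equation}
Put $X_L=\{\rho_L(b)+jL: b\in B,\ j=0,1,2\}\subset\N$. If $0\le q_L(e)\le2k$, we can distribute $Lq_L(e)$ among the $k$ residues to obtain $s(e)\in kX_L$. Therefore
\begin{equation}\label{eq:onescale}
 kB\cap[kL,2kL]\subseteq kX_L\qquad\text{and}\qquad kB\cap[0,2k]\subseteq kX_1.
\end{equation}
The next lemma limits the number of scales that a set can produce. By a \emph{short sum} from $S$ we mean a sum of at most $2k$ elements of $S\cup-S$, with repetition allowed.

\begin{lemma}\label{lem:scales}
If $u_1,\dots,u_d$ are positive short sums from $S$ with $u_{i+1}\ge ku_i$ for all $i<d$, then $d\le16|S|$.
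\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$, and write $x=d/|S|$. The $k^d$ numbers $\sum c_iu_i$ with $c_i\in\{0,\dots,k-1\}$ are distinct, because $u_{i+1}>(k-1)(u_1+\dots+u_i)$. Each is a sum of at most $2k^2d$ elements of $S\cup-S$, so
\[
 k^d\le\binom{2k^2d+2|S|}{2|S|}\le\bigl(3k^2(x+1)\bigr)^{2|S|}.
\]
Thus $k^{x-4}\le9(x+1)^2$, which is false for $x\ge16$.
\end{proof}

Call a family of $k$-element multisets from $B$ \emph{$L$-separated} if any two of its members with a common element have different values of $q_L$. A range of sums with no large separated family will be cheap to cover. On the other hand, a large separated family can be detected by sampling. To prove this we pass to a spread subfamily, a standard step in work on sunflowers (see \cite{ALWZ}).

\begin{lemma}\label{lem:sample}
Suppose that $r=\lfloor n^{1/k}/8\rfloor$ is at least $20k$. Let $S$ contain each element of $B$ independently with probability $p=20k/r$. Let $\cF$ be an $L$-separated family with $|\cF|\ge n/k$, all of whose sums lie in $[L,L')$. Then with probability at least $3/4$ some short sum from $S$ lies in $[L,L')$.
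\end{lemma}

\begin{proof}
Choose independent positive integers $\mu(b)$ for $b\in B$, each equal to $j$ with probability $2^{-j}$. A given member of $\cF$ contains each of its elements $b$ exactly $\mu(b)$ times with probability $2^{-k}$. Fix $\mu$ so that at least $2^{-k}|\cF|$ members have this property, and keep only these. By pigeonholing, we may also fix the residue of $q_L$ modulo $k+1$ and the number $h\le k$ of distinct elements. As $k^2(k+1)\le4^k$, at least $n/8^k\ge r^h$ members remain. They are determined by their underlying $h$-sets.

Let $K$ be a maximal set of size less than $h$ that is contained in at least $r^{h-|K|}$ of these $h$-sets. Such a set exists, since the empty set qualifies. Put $j=h-|K|$, choose exactly $r^j$ of the $h$-sets containing $K$, and remove $K$ from them to obtain \emph{petals}. Each non-empty set $T$ lies in at most $r^{j-|T|}$ petals. This follows from maximality if $|T|<j$, and is clear if $|T|=j$. So the number $Z$ of petals inside $S$ satisfies $\E Z=(pr)^j\ge40$ and
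\[
 \operatorname{Var}Z\le r^j\sum_{i=1}^j\binom ji r^{j-i}p^{2j-i}
 =(\E Z)^2\Bigl(\bigl(1+\tfrac1{20k}\bigr)^j-1\Bigr)\le\frac{(\E Z)^2}{16}.
\]
By Chebyshev's inequality, with probability at least $3/4$ there are two members $e,e'$ whose petals lie in $S$.

If $K$ is empty, then $s(e)$ is the required short sum. Otherwise $q_L(e)\ne q_L(e')$, so these values differ by at least $k+1$. By \eqref{eq:residues} we have $L\le|s(e)-s(e')|<L'$. The elements of $K$ cancel in this difference, so it is a short sum from $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upperk}]
Let $\kappa=\lceil\log k\rceil+1$. Consider the $t\ge0$ for which $kB$ meets $[k2^t,k2^{t+1})$. By Lemma~\ref{lem:scales}, at most $16n$ of them lie in each residue class modulo $\kappa$. So \eqref{eq:onescale} gives $f_k(n)\le3n(16\kappa n+1)=O(n^2\log k)$. This proves the theorem when $n^{1/k}<160k$, so we may assume that Lemma~\ref{lem:sample} applies.

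We construct a basis in stages, starting with $L_0=1$. At stage $t$, let $L^*\ge L_t$ be the largest power of two such that every $L_t$-separated family with sums in $[kL_t,kL^*)$ has fewer than $n/k$ members. If all powers of two have this property, put $L^*=\infty$ and make this the last stage. Otherwise put $L_{t+1}=2^\kappa L^*$. The process ends because $kB$ is finite.

At stage $t$, write $L=L_t$ and take a maximal $L$-separated family $\cF$ with sums in $[kL,kL^*)$. Add to the basis the set $X_L$ and the numbers
\[
 \rho_L(b)+Lq_L(e)\qquad(b\in e\in\cF).
\]
There are at most $n$ of these, and they are non-negative since $s(e)\ge kL$. By maximality, any multiset $e'$ with sum in $[kL,kL^*)$ shares an element $b$ with some $e\in\cF$ that has $q_L(e)=q_L(e')$. Then \eqref{eq:residues} expresses $s(e')$ as $\rho_L(b)+Lq_L(e)$ plus $k-1$ elements of $X_L$. If $L^*$ is finite, we cover the sums in $[kL^*,kL_{t+1})$ by $\kappa$ further applications of \eqref{eq:onescale}. Thus each stage adds $O(n\log k)$ elements, and together the stages cover $kB\cap\N$.

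Suppose that there are $d$ stages besides the last. For each of them, the choice of $L^*$ gives an $L_t$-separated family with at least $n/k$ members and sums in $[kL_t,2kL^*)\subseteq[L_t,L_{t+1})$. By Lemma~\ref{lem:sample}, the expected number of intervals $[L_t,L_{t+1})$ that contain a short sum from $S$ is at least $3d/4$. Since $L_{t+1}\ge kL_t$, Lemma~\ref{lem:scales} applies to the even and to the odd $t$ separately, and bounds this number by $32|S|$. Hence $3d/4\le32pn$. So there are $O(kn^{1-1/k})$ stages, as required.
\end{proof}

\paragraph{Assigning summands to vertices.}
We turn to Theorem~\ref{thm:lowerk}. The next lemma lets us assume that each term of a sum is replaced by a number from its own list. It controls the average size of the lists in each of the $k$ positions, however unequal the numbers of vertices in those positions may be.

\begin{lemma}\label{lem:lists}
Fix $k\ge3$ and let $n$ be large. Put $N=n^{1/(3k)}$ and $R=f_k(n)/n$, and suppose that $R\le N$. Let $V_1,\dots,V_k$ be disjoint non-empty sets of size at most $N$, and let $E\subseteq V_1\times\dots\times V_k$. Suppose that reals $b_v$ satisfy $b(e)=\sum_{v\in e}b_v>0$ for all $e\in E$. Then there are finite sets $X_v\subset\R_{\ge0}$ such that
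\begin{enumerate}
\item[(i)] for each $i$, the average of $|X_v|$ over $v\in V_i$ is at most $32k^3R\log n$;
\item[(ii)] for each $e=(v_1,\dots,v_k)\in E$, some element of $X_{v_1}+\dots+X_{v_k}$ is within $1$ of $b(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each $v\in V_i$ by $M_i=\lfloor n/(k|V_i|)\rfloor\ge n/(2kN)$ \emph{copies}. A \emph{lift} of an edge $(v_1,\dots,v_k)$ is a tuple $a=(a_1,\dots,a_k)$ in which $a_i$ is a copy of $v_i$. Give the copies linearly independent real values, so close to the corresponding $b_v$ that every lift of $e$ has a positive sum within $1$ of $b(e)$.

Lemma~\ref{lem:reals} provides a basis $X\subset\R_{\ge0}$ for these sums, with $|X|\le Rn\le n^2$. For each lift, fix a tuple $(z_1,\dots,z_k)\in X^k$ with the same sum. By linear independence, this tuple determines the lift.

For each $i$, project $\tau(X)$ on the coordinates given by the copies of vertices in $V_i$. Apply Lemma~\ref{lem:mark} to this projection twice, using some order and its reverse. For $z\in X$, let $T(z)$ be the union of the $2k$ resulting sets, so that $|T(z)|\le\lambda:=8k\log n$. Call a copy \emph{popular} if it lies in $T(z)$ for more than $N^3$ elements $z$. Call a lift \emph{bad} if it contains no popular copy and its tuple cannot be reordered so that $a_i\in T(z_i)$ for all $i$. Every bad lift is of one of the following two types.

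In the first type, some $T(z_t)$ contains none of the $a_i$. Fix $t$ and all the $z_s$ with $s\ne t$. Consider two such lifts $a,a'$, whose remaining summands are $z_t,z_t'$. Then $\tau(z_t)-\tau(z'_t)=\one_a-\one_{a'}$. If $a'_i\ne a_i$, the $i$th projections first differ at $a_i'$ in one of the two orders. So $a'_i\in T(z_t)\cup T(z_t')$, and hence $a_i'\in T(z_t)$. Given $a$, this leaves at most $(\lambda+1)^k$ choices of $a'$. There are therefore at most $k(\lambda+1)^k|X|^{k-1}$ bad lifts of the first type.

In the second type, some $a_i$ lies in both $T(z_s)$ and $T(z_t)$, where $s\ne t$. Since $a_i$ is not popular, each choice of $z_s$ leaves at most $\lambda N^3$ choices of $z_t$. So there are at most $k^2\lambda N^3|X|^{k-1}$ bad lifts of this type.

Now choose a copy $a_v$ of each vertex $v$, uniformly and independently, and set $X_v=\{z\in X:a_v\in T(z)\}$. There are at most $\lambda n/N^2$ popular copies, so we choose one with probability at most $2k\lambda/N=o(1)$. The probability that we choose all the copies in some bad lift is at most
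\[
 O_k\bigl(\lambda^kN^3(Nn)^{k-1}\bigr)\cdot(2kN/n)^k=O_k\bigl(\lambda^kN^{2k+2}/n\bigr)=o(1).
\]
If neither event occurs then (ii) holds. Finally, $\E\sum_{v\in V_i}|X_v|\le\lambda|X|/M_i\le2k\lambda R|V_i|$. By Markov's inequality and a union bound over $i$, (i) holds with probability at least $1/2$.
\end{proof}

\paragraph{Polynomials on lines.}
We also need small integer relations among points on the moment curve. They come from the usual pigeonhole proof of Siegel's lemma.

\begin{lemma}\label{lem:siegel}
For distinct $t_1,\dots,t_{2r}\in[F]$ there are integers $a_i$ with $|a_i|\le2rF^{2r}$ such that $\sum_ia_it_i^j$ is zero for $0\le j<r$ and non-zero for $j=r$.
\end{lemma}

\begin{proof}
Let $H=2rF^{r-1}$. As $a$ ranges over $\{0,\dots,H\}^{2r}$, the vector of moments $(\sum_ia_it_i^j)_{0\le j<r}$ takes at most $(H^2+1)^r<(H+1)^{2r}$ values. Taking a difference, we find $a\ne0$ with $|a_i|\le H$ whose first $r$ moments vanish. The Vandermonde matrix is invertible, so the first non-zero moment of $a$ has an index $j_0$ with $r\le j_0<2r$. The integers $a_it_i^{j_0-r}$ have the required properties.
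\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerk}]
Suppose that the bound fails for a large $n$. Set
\[
 r=\Bigl\lfloor\Bigl(\frac{\log n}{21k}\Bigr)^{1/3}\Bigr\rfloor,\qquad F=2^r,\qquad Q=F^{5r},\qquad K=2^{r/2}.
\]
Since $2\cdot21^{1/3}<6$, in the notation of Lemma~\ref{lem:lists} we have $32k^3R\log n\le K$ and $R\le 2^{7r^3}\le N$.

\paragraph{1. The construction.}
For each $r$-subset $I$ of $[2r]$ choose a number $L_I\ge8kr$, in such a way that the intervals $W_I=[L_I/(8kr),\,2QF^rL_I]$ are pairwise disjoint. Define
\[
 \varphi(y)=\sum_IL_I\prod_{i\in I}y_i\qquad\text{and}\qquad\gamma(t)=(1,t,\dots,t^{r-1}).
\]
A \emph{line} is a pair $\ell=(y,I)$ with $y\in[2rF]^{2r}$. When we substitute $y+t\one_I$ into $\varphi$, the monomial indexed by $J$ has degree $|I\cap J|$ in $t$. So there is $u_\ell\in\R^r$ such that
\[
 \varphi(y+t\one_I)=L_It^r+\langle u_\ell,\gamma(t)\rangle\qquad\text{for all }t.
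\]
Let $G=[rQF^r]^r$ and $G'=[(r+1)QF^r]^r$, so that $|G'|\le3|G|$. We take the following disjoint sets of vertices, with the stated values $b_v$.
\begin{itemize}
\item $V_1$ consists of the pairs $(c,y)\in[Q]\times[(2r+1)F]^{2r}$, with value $c\varphi(y)$.
\item $V_2$ consists of the pairs $(\ell,g)$ with $\ell$ a line and $g\in G$, with value $\langle u_\ell,g\rangle$.
\item $V_3$ consists of the pairs $(\ell,g')$ with $\ell$ a line and $g'\in G'$, with value $-\langle u_\ell,g'\rangle$.
\item Each of $V_4,\dots,V_k$ is a single vertex, with value $0$.
\end{itemize}
Each of these sets has size at most $2^{6r^3+O(r^2)}\le N$. For every line $\ell=(y,I)$, every $g\in G$ and every \emph{label} $(c,t)\in[Q]\times[F]$, we form an edge from
\[
 (c,y+t\one_I)\in V_1,\qquad(\ell,g)\in V_2,\qquad(\ell,g+c\gamma(t))\in V_3
\]
and the vertices of $V_4,\dots,V_k$. The sum of its values is $ct^rL_I>0$. Let $X_v$ be the lists given by Lemma~\ref{lem:lists}. They have average size at most $K$ in each $V_i$.

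\paragraph{2. Choosing a line.}
Call the label $(c,t)$ \emph{good} for $\ell=(y,I)$ if $W_I$ is disjoint from the list of $(c,y+t\one_I)$ and from the lists of the vertices in $V_4,\dots,V_k$. Each list $X_v$ meets at most $|X_v|$ of the intervals $W_I$, and there are at least $2^r$ such intervals. For fixed $I,t$ and uniformly random $c,y$, the vertex $(c,y+t\one_I)$ is uniform on at least a third of $V_1$. So a random label fails to be good for a random line with probability at most $(3K+(k-3)K)/2^r=o(1)$.

By Markov's inequality, we can fix a line $\ell=(y,I)$ with two properties. At least half of the labels are good for $\ell$, and the lists have average size at most $4K$ both on $\{\ell\}\times G\subseteq V_2$ and on $\{\ell\}\times G'\subseteq V_3$.

Take an edge on this line with a good label $(c,t)$, and consider the summands given by Lemma~\ref{lem:lists}(ii). They are non-negative, so each is at most $2QF^rL_I$. Those from $V_1,V_4,\dots,V_k$ avoid $W_I$, and so are less than $L_I/(8kr)$. Hence the summands $z$ and $z'$ from $V_2$ and $V_3$ satisfy
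\begin{equation}\label{eq:step}
 |z+z'-ct^rL_I|\le L_I/(8r).
\end{equation}

\paragraph{3. An auxiliary graph.}
We define a bipartite graph. Its left vertices are the pairs $(g,z)$ with $z$ in the list of $(\ell,g)\in V_2$. Its right vertices are the pairs $(g',z')$ with $z'$ in the list of $(\ell,g')\in V_3$. On both sides we use only lists of size at most $100K$. This excludes at most $(|G|+|G'|)/25<|G|/2$ lists, and the graph has at most $16K|G|$ vertices.

For each good label $(c,t)$ and each $g\in G$, put $g'=g+c\gamma(t)$. If neither list was excluded, add one edge from $(g,z)$ to $(g',z')$, with $z,z'$ as in \eqref{eq:step}, and give it the label $(c,t)$. The edges at any vertex have distinct labels, and there are at least $QF|G|/4$ edges. So there is a non-empty subgraph with minimum degree at least $QF/(64K)\ge(2r+1)Q$.

\paragraph{4. Counting walks.}
Fix a left vertex $(g_0,z_0)$ of this subgraph. Consider the walks from it with labels $(c_1,t_1),\dots,(c_{2r},t_{2r})$ in which the $t_i$ are distinct. There are at least $Q$ choices at each step, and a walk is determined by its labels. So we can fix $t_1,\dots,t_{2r}$ for which at least $Q^{2r}/F^{2r}$ vectors $c\in[Q]^{2r}$ give walks. Taking alternating sums and using \eqref{eq:step}, we see that the endpoint $(g,z)$ of such a walk satisfies
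\begin{equation}\label{eq:walk}
 g_0-g=\sum_i(-1)^ic_i\gamma(t_i),\qquad
 \Bigl|\frac{z-z_0}{L_I}-\sum_i(-1)^ic_it_i^r\Bigr|\le\frac14.
\end{equation}

Take $a$ from Lemma~\ref{lem:siegel}, and put $a'_i=(-1)^ia_i$. Partition $[Q]^{2r}$ into maximal arithmetic progressions with difference $a'$. Each begins at a point $c$ with $c-a'\notin[Q]^{2r}$, so there are at most $\sum_i|a_i|Q^{2r-1}\le4r^2F^{2r}Q^{2r-1}$ of them. One progression therefore contains at least
\[
 \frac{Q}{4r^2F^{4r}}=\frac{2^{r^2}}{4r^2}>100K
\]
vectors that give walks. Along this progression the first sum in \eqref{eq:walk} is constant, while the second takes distinct integer values. So these walks end at left vertices with the same $g$ and distinct $z$. This is a contradiction, as we used only lists of size at most $100K$.
\end{proof}

\section{Multiplicative bases}\label{sec:mult}

Chung, Erd\H{o}s and Spencer \cite{CES} showed that the edges of any graph on $n$ vertices can be partitioned into complete bipartite graphs whose orders sum to $O(n^2/\log n)$. Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux \cite{KPSS} proved that this sum can be made at most $(\frac12+o(1))n^2/\log n$. Their theorem yields our upper bound. For the lower bound, we show that a smaller multiplicative basis would describe an arbitrary graph in too few bits.

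\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Given $B$, join two distinct elements if their product is an integer. Consider a complete bipartite subgraph with parts $U$ and $W$. Fix $w_0\in W$ and put $\theta=\gcd\{uw_0:u\in U\}/w_0$. Each $u/\theta$ with $u\in U$ is a positive integer. So is each $\theta w$ with $w\in W$, since $\theta$ is an integer combination of the elements of $U$. These at most $|U|+|W|$ integers form a multiplicative basis for $UW$. Apply this to each graph in the partition from \cite{KPSS}, and add $1$ and the integers of the form $b^2$ with $b\in B$. This proves the upper bound.

For the lower bound, fix $0<\varepsilon<1/2$ and let $n$ be large. Suppose that $g(n)\le m:=\lfloor(\frac12-\varepsilon)n^2/\log n\rfloor$. Let $G$ be any graph on $[n]$. Take distinct primes $\pi_v$ for its vertices and $\pi_e$ for its non-edges, and set
\[
 b_v=\pi_v\prod_{e\not\ni v}\pi_e\prod_{e\ni v}\pi_e^{-1},
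\]
where the products are over non-edges. The $b_v$ are multiplicatively independent. For a pair $e=\{u,v\}$, the product $b(e)=b_ub_v$ is an integer exactly when $e$ is an edge of $G$.

Let $C$ be a multiplicative basis for these integers, consisting of at most $m$ positive integers. For each edge $e$ of $G$, choose $c,c'\in C$ with $cc'=b(e)$, and join them by an edge labelled $e$. Distinct labels give distinct pairs $\{c,c'\}$. We now describe $G$ by recording four pieces of data.

\paragraph{1. Discarded edges.}
Put $D=\sqrt{\log n}$. Delete the loops from the graph on $C$, and then repeatedly delete vertices of degree less than $D$. Call the resulting graph $H$. At most $(D+1)m=o(n^2)$ labels are lost, and we record this set of labels in $o(n^2)$ bits.

\paragraph{2. A small dominating set.}
Select each vertex of $H$ independently with probability $D^{-1/2}$, and then add all vertices with fewer than $\sqrt D/2$ selected neighbours. By Chebyshev's inequality, the expected size of the resulting set is $o(m)$. So we can fix a set $C_0$ of size $o(m)$ in which every other vertex of $H$ has at least $\sqrt D/2$ neighbours. Number the elements of $C_0$ arbitrarily.

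If $u,u'\in C_0$ are joined to a common neighbour by edges labelled $e,e'$, then $u/u'=b(e)/b(e')$. Form a graph on $C_0$ from these pairs, and choose a root in each component. The ratio of $u$ to its root is a product of powers of the $b_v$, with a unique exponent vector $\psi(u)\in\Z^n$. For each pair as above,
\begin{equation}\label{eq:psi}
 \psi(u)-\psi(u')=\one_e-\one_{e'}.
\end{equation}
We record a rooted spanning forest of this graph, together with the two labels for each of its edges. This determines $\psi$, and takes $O((|C_0|+1)\log n)=o(n^2)$ bits.

\paragraph{3. One edge at each other vertex.}
Let $t=\lfloor D^{1/5}\rfloor$, and apply Lemma~\ref{lem:mark} to $\psi(C_0)$ with $\eta=m^{-1/t}$. We obtain sets $T(u)\subseteq[n]$ for $u\in C_0$, which have size $n^{o(1)}$ and are determined by $\psi$.

Take $z\in V(H)\setminus C_0$. The edges from $z$ to $C_0$ have at least $\sqrt D/2\ge2(t+1)^2$ distinct labels. So some $t+1$ of these labels, say $e_0,\dots,e_t$, form a matching or a star in $G$. Let $u_0,\dots,u_t$ be the corresponding neighbours of $z$. Let $v_i$ be the least vertex of $e_i$, ignoring the centre in the case of a star, and choose the indices so that $v_0$ is the largest of the $v_i$. By \eqref{eq:psi}, $\psi(u_i)$ first differs from $\psi(u_0)$ at $v_i$, for each $i\in[t]$. Lemma~\ref{lem:mark}(b) now gives some $i$ with $v_i\in T(u_i)$.

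We use the pair $(u_i,e_i)$ as the name of $z$. Distinct vertices have distinct names, as $z=b(e_i)/u_i$. Given $\psi$, there are at most $mn^{1+o(1)}$ pairs $(u,e)$ with $e\cap T(u)\ne\emptyset$. The names form a set of at most $m$ such pairs, so there are at most $n^{(1+o(1))m}$ possibilities for this set. We record it in $(1+o(1))m\log n$ bits.

\paragraph{4. The remaining edges.}
To an edge $cc'$ of $H$ with label $e$, associate the vector $(\one_c+\one_{c'},\one_e)\in\Q^{V(H)}\oplus\Q^n$. Let $\Lambda$ be the span of these vectors. Every $(\alpha,\beta)\in\Lambda$ satisfies
\begin{equation}\label{eq:Lambda}
 \prod_c c^{\alpha_c}=\prod_v b_v^{\beta_v}.
\end{equation}
By multiplicative independence, $\alpha=0$ implies $\beta=0$, so $\dim\Lambda\le|V(H)|$. The edges recorded in Step 3 give $|V(H)|-|C_0|$ independent vectors. Hence at most $|C_0|$ further labelled edges complete a basis of $\Lambda$, and we record these in $o(n^2)$ bits.

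\medskip
From $\Lambda$ we can find all pairs $e$ such that $(\one_c+\one_{c'},\one_e)\in\Lambda$ for some $c,c'$. They include all labels in $H$, and by \eqref{eq:Lambda} each of them is an edge of $G$. Adding the labels from Step 1, we recover $G$. Thus every graph on $[n]$ has a description in $(\frac12-\varepsilon+o(1))n^2$ bits. This is impossible, since there are $2^{\binom n2}$ such graphs.
\end{proof}

\section{Concluding remarks and open problems}

\paragraph{Order two.}
Theorems~\ref{thm:upper2} and~\ref{thm:lower2} leave a gap of order $n\log\log n$, which comes from taking polylogarithmically many copies of each point. We do not know whether $f_2(n)=\frac12n\log n+O(n)$.

\paragraph{Higher orders.}
The conjecture that $f_k(n)\le n^{1+o(1)}$ remains open for every $k\ge3$. For $k=3$ the bounds are now $n\exp(c(\log n)^{1/3})\le f_3(n)\le Cn^{5/3}$. A proof of the conjecture would have to answer the following question, which is an arithmetic analogue of proving superpolynomial lower bounds on the length of locally decodable codes.

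\begin{question}
Fix $k\ge3$, and let $B$ be a set of $N$ integers. Suppose that for $d$ different integers $j\ge1$ there are at least $N/(2k)$ pairwise disjoint $k$-subsets of $B$ with sums in $[2^j,2^{j+1})$. Must $d\le N^{o(1)}$?
\end{question}

To see the implication, assume the conjecture and apply Lemma~\ref{lem:lists} with $n=N^{3k}$, taking each $V_i$ to be a copy of $B$. Each of the subsets for a given $j$ needs its own list element in $[2^{j-1}/k,2^{j+2}]$. The lists therefore have total size $\Omega_k(dN)$, and so $d=O_k(n^{-1}f_k(n)\log n)\le N^{o(1)}$.

\end{document}
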